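\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setup}{Set-up}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\title{A short proof of the Homma--Kim theorem on hypersurfaces
in an odd-dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Homma and Kim bounded the number of $\Fq$-points of a nonsingular
hypersurface in a projective space of odd dimension, and determined the
three hypersurfaces that attain the bound. A short and self-contained
proof of their theorem is given. It covers all odd dimensions and all
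three hypersurfaces at once, and uses no result on curves or surfaces.
\end{abstract}

\section{Introduction}
In 2013, Homma and Kim found an elementary bound for the number of points
of a hypersurface over a finite field \cite{HKbound}. They went on to
classify the surfaces that attain it \cite{HKsurface,HKhermitian}, and
Tironi did the same in higher dimensions \cite{Tir1}. For nonsingular
hypersurfaces in a projective space of odd dimension, Homma and Kim then
obtained a sharper bound, again with all cases of equality \cite{HK}.

\medskip
Throughout, $\Fq$ is the field with $q$ elements, $p$ is its
characteristic, and $\theta_q(k)=1+q+\dots+q^k$. A hypersurface $X$ over
$\Fq$ is the scheme $\{F=0\}$ of a nonzero form $F$ with coefficients in
$\Fq$, and $N_q(X)$ is the number of its $\Fq$-points. Nonsingularity
refers to the algebraic closure $\overline{\mathbb{F}}_q$.

Our aim is a simple proof of the main theorem of \cite{HK}.

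\begin{theorem}[Homma--Kim]\label{main}
Let $X\subset\PP^n$ be a nonsingular hypersurface over $\Fq$ of degree
$d\ge 2$, where $n=2h-1$ and $h\ge2$. Then
\begin{equation}\label{bound}
N_q(X)\le\theta_q(h-1)\bigl((d-1)q^{h-1}+1\bigr).
\end{equation}
The bound is attained exactly when, in suitable homogeneous coordinates
$x_1,\dots,x_h,y_1,\dots,y_h$ over $\Fq$, $X$ has one of the following
equations:
\begin{enumerate}[{\rm (i)}]
\item $\sum_{j=1}^h x_jy_j=0$, with $d=2$ (the hyperbolic quadric);
\item $\sum_{j=1}^h\bigl(x_j^{\sqrt q}y_j+x_jy_j^{\sqrt q}\bigr)=0$,
with $q$ a square and $d=\sqrt q+1$ (the Hermitian hypersurface);
\item $\sum_{j=1}^h\bigl(x_j^{q}y_j-x_jy_j^{q}\bigr)=0$, with $d=q+1$
(the space-filling hypersurface).
\end{enumerate}
\end{theorem}

The difficult part is the case of equality. In \cite{HK} the degrees $2$
and $q+1$ are treated separately, and the others by an induction on $n$
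that starts from the classification of surfaces. That classification
depends in turn on the Sziklai bound \cite{HKsziklai} and on the
characterization of Hermitian curves in \cite{HSTV}. Tironi \cite{Tir2}
later gave a short derivation of the inequality and a more general
classification, but he quotes \cite{HK} for the nonsingular Hermitian
case.

We keep the count by which Homma and Kim prove the inequality, and read
the equation of $X$ directly from it. If the count is sharp, then on each
translate of a maximal subspace lying on $X$, the form $F$ is a polynomial
in a single linear form. The leading terms of these polynomials show that
$d-1$ is a power of $p$. Comparing their coefficients for two
complementary subspaces gives $q-1\mid(d-1)^2-1$ and determines $F$.

\section{Preliminary}
We collect two known facts, with their proofs. From now on
$X=\{F=0\}\subset\PP^{2h-1}$ is a hypersurface over $\Fq$ of degree
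$d\ge2$, with $h\ge2$, and we put
\[
r=d-1 .
\]

\subsection{Subspaces on a nonsingular hypersurface}
A vector subspace $L\subset\Fq^{2h}$ \emph{lies on $X$} if $F$ restricts
to the zero polynomial on $L$. A \emph{maximal subspace} is one that is
maximal under inclusion among those lying on $X$. Dimensions of subspaces
are vector space dimensions.

\begin{notation}\label{adapted}
Let $L$ lie on $X$, and let $m=\dim L$. Coordinates $x=(x_1,\dots,x_m)$,
$y=(y_1,\dots,y_{2h-m})$ over $\Fq$ are \emph{adapted} to $L$ if
$L=\{y=0\}$. Let $F_i$ be the part of $F$ of degree $i$ in $x$ and $d-i$
in $y$. Since $F(x,0)=0$, we have
\[
F=F_0+F_1+\dots+F_r,\qquad F_r=\sum_{j=1}^{2h-m}A_j(x)\,y_j,
\]
where the $A_j$ are forms of degree $r$. The $j$-th unit vector, in
either group of variables, is written $e_j$.
\end{notation}

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{HK}}]\label{half}
If $X$ is nonsingular, every subspace lying on $X$ has dimension at
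most $h$.
\end{lemma}
\begin{proof}
If $m>h$, there are fewer forms $A_j$ than variables $x_i$, so the $A_j$
have a common zero $a\neq0$ over $\overline{\mathbb{F}}_q$. Then $F$ and
all its partial derivatives vanish at $(a,0)$.
\end{proof}

\subsection{Zeros of an affine polynomial}
\begin{definition}
A polynomial $G\in\Fq[x_1,\dots,x_m]$ is \emph{$s$-split}, where $s\ge1$,
if $G=g(\lambda)$ for a nonzero linear form $\lambda$ over $\Fq$ and a
polynomial $g\in\Fq[t]$ of degree $s$ with $s$ distinct roots in $\Fq$.
\end{definition}

\begin{remark}\label{parts}
The homogeneous part of degree $i$ of $g(\lambda)$ is a constant multiple
of $\lambda^i$. So any nonzero homogeneous part of positive degree
determines $\lambda$ up to a scalar.
\end{remark}

The inequality below goes back to Ore; see \cite[Theorem 6.13]{LN}. The
case of equality with $s<q$ is due to Delsarte, Goethals and MacWilliams
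\cite{DGM}; see also \cite{Led}.

\begin{lemma}\label{affine}
Let $m\ge1$ and $0\le s\le q$. A nonzero polynomial
$G\in\Fq[x_1,\dots,x_m]$ of degree at most $s$ has at most $sq^{m-1}$
zeros in $\Fq^m$. For $s\ge1$, it has exactly that many if and only if it
is $s$-split.
\end{lemma}
\begin{proof}
An $s$-split polynomial clearly has $sq^{m-1}$ zeros. We prove the rest
by induction on $m$, the case $m=1$ being clear. Let $m\ge2$. We may
suppose that $G$ has a zero $v\in\Fq^m$. The differential of $G$ at $v$
has a nonzero kernel, so after a linear change of variables
$(\partial G/\partial x_m)(v)=0$.

Let $k$ be the degree of $G$ in $x_m$. The coefficient of $x_m^k$ has
degree at most $s-k$, so by induction it is nonzero at
$(q-s+k)q^{m-2}$ or more points of $\Fq^{m-1}$. Over each of them, $G$ is
nonzero for at least $q-k$ values of $x_m$. Hence the number of zeros of
$G$ is at most
\[
q^m-(q-k)(q-s+k)q^{m-2}=sq^{m-1}-k(s-k)q^{m-2}\le sq^{m-1}.
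\]
Suppose it equals $sq^{m-1}$. Then $k=0$ or $k=s$. If $k=s$, the
coefficient of $x_m^s$ is a nonzero constant, so each of the $q^{m-1}$
lines parallel to the $x_m$-axis carries at most $s$ zeros. The line
through $v$ carries fewer, since $v$ is a multiple zero on it, and this
is a contradiction. Thus $G$ does not involve $x_m$, and it is $s$-split
by induction.
\end{proof}

\section{The bound in terms of Thas' invariant}
Thas' invariant $k_X$ \cite{Thas} is the largest value of $\dim L-1$ for
a subspace $L$ lying on $X$. By Lemma~\ref{half}, a nonsingular $X$ has
$k_X\le h-1$. The following count is that of \cite[Theorem 3.2]{HK},
written in affine terms.

\begin{theorem}\label{count}
If $k_X\le h-1$, then \eqref{bound} holds. Moreover, consider the
following condition on a maximal subspace, in adapted coordinates:
\begin{equation}
F(x,b)\text{ is $r$-split for every nonzero }b\in\Fq^{2h-m}.
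\tag{$\ast$}
\end{equation}
\begin{enumerate}[{\rm (a)}]
\item If $X$ attains the bound, then $r\le q$ and every maximal subspace
satisfies $(\ast)$, in any adapted coordinates.
\item If some maximal subspace of dimension $h$ satisfies $(\ast)$, then
$X$ attains the bound.
\end{enumerate}
\end{theorem}
\begin{proof}
If $r>q$, the right side of \eqref{bound} exceeds
$\theta_q(h-1)(q^h+1)=N_q(\PP^{2h-1})$, and no polynomial is $r$-split.
The case $N_q(X)=0$ is also trivial. So let $r\le q$ and $N_q(X)>0$.

Take any maximal subspace $L$; its dimension satisfies $1\le m\le h$. For
$b\ne0$, the polynomial $F(x,b)$ has degree at most $r$. It is nonzero,
for otherwise, by homogeneity, the span of $L$ and $(0,b)$ would lie on
$X$. Counting the zeros of $F$ in $\Fq^{2h}$ for each value of $y$ by
Lemma~\ref{affine}, we get
\begin{align*}
(q-1)N_q(X)+1&\le q^m+(q^{2h-m}-1)\,rq^{m-1}\\
&=rq^{2h-1}+(q-r)q^{m-1}\\
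&\le rq^{2h-1}+(q-r)q^{h-1}=(q^h-1)(rq^{h-1}+1)+1 .
\end{align*}
This is \eqref{bound}. The first inequality is an equality if and only if
$(\ast)$ holds, and the second is an equality when $m=h$. This gives (a)
and (b).
\end{proof}

\section{Classification (the first step)}
As in \cite[Theorem 4.1]{HK}, nonsingularity can be weakened to the
condition on $k_X$. Theorem~\ref{main} follows from Lemma~\ref{half},
Theorem~\ref{count} and the next statement.

\begin{theorem}\label{actual}
The hypersurfaces {\rm (i)--(iii)} are nonsingular and attain the bound
\eqref{bound}. Conversely, if $k_X\le h-1$ and $X$ attains the bound,
then $X$ has one of these equations in suitable coordinates over $\Fq$.
\end{theorem}

For $b\in\Fq^h$, write $b^{(r)}=(b_1^r,\dots,b_h^r)$ and
$b\cdot x=\sum_jb_jx_j$. When $r$ is a power of $p$, the map
$b\mapsto b^{(r)}$ permutes the nonzero vectors. Here and below, $1$
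counts as a power of $p$.

The first assertion is a direct check. In (i)--(iii) the partial
derivatives of $F$ are $x_j^r$ and $\pm y_j^r$, so $X$ is nonsingular.
The subspace $\{y=0\}$ lies on $X$, and $F(x,b^{(r)})=g(b\cdot x)$, where
$g$ is $t$, $t^{\sqrt q}+t$ or $t^q-t$ respectively. Each of these has
$r$ distinct roots in $\Fq$; for the second, they form the kernel of the
trace to $\mathbb{F}_{\sqrt q}$. So Theorem~\ref{count}(b) applies.

It remains to prove the converse.

\begin{setup}
Until the end of Section~\ref{last}, we assume that $k_X\le h-1$ and that
$X$ attains the bound. Thus $r\le q$, and every maximal subspace
satisfies $(\ast)$.
\end{setup}

\begin{proposition}\label{leading}
The integer $r$ is a power of $p$, and every maximal subspace $L$ has
dimension $h$. Starting from any coordinates adapted to $L$, separate
linear changes of $x$ and of $y$ give
\begin{equation}\label{top}
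F_r=x_1^ry_1+\dots+x_h^ry_h .
\end{equation}
\end{proposition}
\begin{proof}
For $b\ne0$, the part of degree $r$ of $F(x,b)$ is $\sum_jb_jA_j$. By
$(\ast)$, it is a nonzero constant times the $r$-th power of a nonzero
linear form. In particular the $A_j$ are linearly independent over $\Fq$,
and after rescaling the $y_j$ we have $A_j=\lambda_j^r$ with $\lambda_j$
linear. There are $2h-m\ge2$ of them.

Since $A_1$ and $A_2$ are not proportional, neither are $\lambda_1$ and
$\lambda_2$. So there is an affine line, with parameter $t$, on which
$\lambda_1=t$ and $\lambda_2=1$. Restricting $A_1-A_2$ to it, we see that
$t^r-1$ has the form $c(\alpha t+\beta)^r$. Hence $1$ is the only $r$-th
root of unity in $\overline{\mathbb{F}}_q$, that is, $r$ is a power
of~$p$.

Now $(\sum_ju_j\lambda_j)^r=\sum_ju_j^rA_j$ for $u_j\in\Fq$, so the
$\lambda_j$ are linearly independent as well. Therefore $2h-m\le m$.
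As $m\le h$, we get $m=h$, and we may take $x_j=\lambda_j$.
\end{proof}

The next proof is modelled on the usual construction of disjoint
generators in a polar space.

\begin{proposition}\label{opposite}
There are maximal subspaces $L$ and $L'$ with $\Fq^{2h}=L\oplus L'$.
\end{proposition}
\begin{proof}
Choose maximal subspaces $L$, $L'$ with $\dim(L\cap L')$ as small as
possible, and coordinates adapted to $L$ that satisfy \eqref{top}.
Suppose that $L\cap L'$ contains a nonzero vector $(a,0)$, say with
$a_1\neq0$. By $(\ast)$ and Remark~\ref{parts}, $F(x,e_1)$ is a
polynomial in $x_1$ alone, with a root $\xi\in\Fq$. So, by homogeneity,
\[
M=\{x_1=\xi y_1,\ y_2=\dots=y_h=0\}
\]
lies on $X$. It has dimension $h$, and is therefore maximal.

Let $(u,w)\in M\cap L'$. Since $L'$ lies on $X$, the polynomial
$F(a+tu,tw)$ in $t$ is zero. Its coefficient of $t$ is
$F_r(a,w)=a_1^rw_1$. Hence $w_1=0$, so $w=0$ and $(u,w)\in L$. Thus
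$M\cap L'\subset L\cap L'$, and the inclusion is strict because
$(a,0)\notin M$. This contradicts the choice of $L$ and $L'$.
\end{proof}

\section{Classification (conclusion)}\label{last}
By Propositions~\ref{leading} and~\ref{opposite}, we can choose
coordinates such that $L=\{y=0\}$ and $L'=\{x=0\}$ are maximal subspaces
and \eqref{top} holds. In particular $F_0=0$. We apply $(\ast)$ and
Remark~\ref{parts} to each of the two subspaces.

First take $L$. For nonzero $b\in\Fq^h$, the $r$-split polynomial
$F(x,b^{(r)})$ has leading part $(b\cdot x)^r$. Hence
\begin{equation}\label{first}
F(x,b^{(r)})=\sum_{i=1}^rc_i(b)\,(b\cdot x)^i,
\end{equation}
where $\sum_ic_i(b)t^i\in\Fq[t]$ is monic of degree $r$ and has $r$
distinct roots in $\Fq$.

Next take $L'$. The $r$-split polynomial $F(e_j,y)$ has linear part
$F_r(e_j,y)=y_j$, so it involves $y_j$ only. Hence there are
$\gamma_{ij}\in\Fq$ with
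\begin{equation}\label{second}
F_i(e_j,y)=\gamma_{ij}\,y_j^{\,r+1-i}.
\end{equation}

Computing $F_i(e_j,b^{(r)})$ from \eqref{first} and from \eqref{second},
we find $c_i(b)b_j^i=\gamma_{ij}b_j^{r(r+1-i)}$. The choice
$b=(1,\dots,1)$ shows that $\gamma_{ij}=\gamma_i$ does not depend on $j$,
and that
\[
g(t)=\gamma_1t+\dots+\gamma_rt^r
\]
has $\gamma_r=1$ and $r$ distinct roots in $\Fq$. For general $b$ we
obtain
\begin{equation}\label{key}
c_i(b)=\gamma_i\,b_j^{(r+1)(r-i)}\qquad\text{whenever }b_j\ne0 .
\end{equation}

\begin{lemma}\label{degree}
We have $r\in\{1,\sqrt q,q\}$, and $F_i=0$ for $1<i<r$.
\end{lemma}
\begin{proof}
In \eqref{key}, let $b_1=1$ and let $b_2$ generate $\Fq^\times$.
Comparing $j=1$ with $j=2$ gives
\begin{equation}\label{divides}
\gamma_i\ne0\quad\Longrightarrow\quad q-1\mid(r+1)(r-i).
\end{equation}
Since $0$ is a simple root of $g$, we have $\gamma_1\ne0$, and so
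$q-1\mid r^2-1$. As $q$ and $r^2$ are powers of $p$, this means that
$r^2$ is a power of $q$. Since $r\le q$, we get $r^2\in\{1,q,q^2\}$.

Let $1<i<r$. If $r=\sqrt q$, then $0<(r+1)(r-i)<q-1$, so $\gamma_i=0$ by
\eqref{divides}. If $r=q$, then $g=t^q-t$, and again $\gamma_i=0$. By
\eqref{key} and \eqref{first}, $F_i(x,b^{(r)})=0$ for all $b\in\Fq^h$.
Thus the coefficients of $F_i$, as a polynomial in $x$, vanish on all of
$\Fq^h$. They are forms in $y$ of degree $r+1-i<q$, so they are zero by
Lemma~\ref{affine}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{actual}]
If $r=1$, then $F=F_r=\sum_jx_jy_j$, which is (i). Let $r>1$. Since $F_1$
is linear in $x$, \eqref{second} gives $F_1=\gamma_1\sum_jx_jy_j^r$. By
Lemma~\ref{degree},
\[
F=\sum_{j=1}^h\bigl(x_j^ry_j+\gamma_1x_jy_j^r\bigr),
\qquad g=t^r+\gamma_1t .
\]
If $r=q$, then $g=t^q-t$ and we have (iii). If $r=\sqrt q$, take a
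nonzero root $\xi\in\Fq$ of $g$. Then $\gamma_1=-\xi^{r-1}$, so
$\gamma_1^{r+1}=1$. As $\Fq^\times$ is cyclic of order $(r-1)(r+1)$, we
can write $\gamma_1=\eta^{r-1}$ with $\eta\in\Fq^\times$. Then
\[
F(\eta x,y)=\eta^r\sum_{j=1}^h\bigl(x_j^ry_j+x_jy_j^r\bigr),
\]
which gives (ii). This proves Theorem~\ref{actual}, and with it
Theorem~\ref{main}.
\end{proof}

\section{Supplementary}
Two other results of Homma and Kim come out of the same argument.

\subsection{The case of surfaces}
For $h=2$, the condition $k_X\le1$ says that the surface $X$ has no
$\Fq$-plane as a component. So Theorems~\ref{count} and~\ref{actual}
contain the classification of surfaces in \cite{HKsurface,HKhermitian},
which is the starting point of the induction in \cite{HK}. The field
$\mathbb{F}_4$, which needs a separate argument in \cite{HKhermitian},
plays no special role here.

\subsection{The case where $n$ is even}
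Let $X\subset\PP^{2h}$ have degree $r+1\ge2$ and $k_X\le h-1$. It is
shown in \cite[\S7.2]{HK}, by means of the classification, that
\[
N_q(X)<r\,q^{h-1}\theta_q(h)+\theta_q(h-1).
\]
The classification is not needed for this. With $2h+1$ variables in place
of $2h$, the proof of Theorem~\ref{count} gives the weak inequality, and
shows that equality forces $(\ast)$. The proof of
Proposition~\ref{leading} would then produce $2h+1-m$ independent linear
forms in $m\le h$ variables, which is impossible.

\end{document}
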